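\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Sharp bounds on the relativistic contraction measured in noninertial frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In Fermi coordinates, an arbitrarily moving observer assigns to all objects the same lengths as the comoving inertial observer. This equality rests on a simultaneity that is stipulated rather than measured, and that becomes inconsistent at large distances. We find what replaces it when simultaneity is measured by radar. For every worldline in flat spacetime, at every distance, and for every velocity of the object, the two lengths differ at most by the factor $e^{\Theta/2}$, where $\Theta$ is the magnitude of the proper acceleration integrated over the round trip of the signal. The factor is sharp, and no other consistent definition of simultaneity can guarantee a smaller one. Sharp bounds on the rate of clocks and on the velocity of light are also obtained. In an arbitrary curved spacetime the exponent becomes $[1/2+O(\rho^2)]\Theta$ at radar distance $\rho$, uniformly over all motions with bounded $\Theta$.
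\end{abstract}
\vspace*{0.5cm}
PACS number(s): 03.30.+p, 04.20.Cv

\section{Introduction}

An inertial observer finds moving bodies contracted by the Lorentz factor. The Ehrenfest paradox shows that the corresponding question for a noninertial observer is more delicate. Nikoli\'c \cite{nik} answered it by giving each observer his own Fermi frame and calculating lengths on its surfaces of constant time, by
\begin{equation}\label{dl}
dl^2=-g_{ij}dx^idx^j \; .
\end{equation}
His main conclusion is that an observer on a rotating disc, and more generally any observer in flat spacetime, finds the same lengths as the inertial observer with the same instantaneous position and velocity. He left open whether (\ref{dl}) is appropriate for Fermi frames in curved spacetime.

This conclusion has two limitations. First, the Fermi surfaces of simultaneity are by definition those of the comoving inertial observer, and they have no direct operational meaning \cite{perlick}. Second, surfaces that belong to different velocities intersect, so the frame cannot be used at large distances.

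Both limitations are absent if simultaneity is determined by radar \cite{mw,pv,dg}. The observer emits a signal at proper time $\tau_-$, receives its echo from an event $P$ at $\tau_+$, and assigns to $P$ the time and distance
\begin{equation}\label{radar}
T=\tfrac12(\tau_++\tau_-)\; , \qquad \rho=\tfrac12(\tau_+-\tau_-)\; .
\end{equation}
(We put $c=1$.) We keep the definition (\ref{dl}) of length, but apply it to the surfaces of constant $T$. Let $dL$ be the resulting length of an element of a body at $P$, and let $dL_{\rm in}$ be the length of the same element according to the inertial observer comoving at $\tau=T$. Our main result is that {\em for arbitrary motions of the observer and of the body,}
\begin{equation}\label{main}
e^{-\Theta/2}\le\frac{dL}{dL_{\rm in}}\le e^{\Theta/2}\; ,\qquad
\Theta=\int_{\tau_-}^{\tau_+}|a|\,d\tau\; ,
\end{equation}
where $a$ is the proper acceleration of the observer. Nothing is assumed to be small. The equality of \cite{nik} is recovered as $\Theta\to0$, now as a statement about measurements. We also show that (\ref{main}) is the best possible global form of that equality: the constant $1/2$ cannot be reduced by {\em any} choice of nonintersecting surfaces of simultaneity.

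Several related results are known. Mashhoon and Muench \cite{mm} compared different measurements of length for uniform acceleration and uniform rotation, and found agreement only at distances much smaller than the acceleration length. Pauri and Vallisneri \cite{pv} proved that radar surfaces in flat spacetime are spacelike. These surfaces are calculated for hyperbolic and circular motion in \cite{pv,blm}. Dombrowski, Kuhlmann and Proff \cite{dkp} proved that they coincide with the Fermi hyperplanes exactly when the acceleration is Fermi--Walker constant. Minguzzi \cite{ming} obtained the radar metric for arbitrary motion in one space dimension, and (\ref{main}) in that case follows from his formulas. Other global frames are constructed in \cite{al}, and obstructions to extended frames are discussed in \cite{marzlin}. For a fixed smooth worldline in curved spacetime there are expansions in powers of the distance \cite{ppv}. To our knowledge, no sharp bound was known for general motion in more than one space dimension. The difficulty is that the radar surface can then also tilt across the line of sight, by an amount that depends on the entire motion between emission and reception.

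In Section 2 we describe the radar frame. In Section 3 we prove the inequality on which (\ref{main}) rests. Section 4 applies it to relativistic contraction and treats the rotating ring. Sections 5 and 6 deal with the rate of clocks and the velocity of light. Section 7 shows that no other simultaneity does better, and Section 8 extends the results to curved spacetime. Conclusions are drawn in Section 9.

\section{The radar frame of an observer in flat spacetime}

We use the signature $(+,-,-,-)$ and write $|Z|=\sqrt{|Z\cdot Z|}$. The future unit timelike vectors form the hyperbolic space $H$. Its distance $d$, given by $\cosh d(v,w)=v\cdot w$, is the relative rapidity. A future null vector $k$ can be written as $(k\cdot v)(v+n)$ with $n$ a unit vector orthogonal to $v$. Hence, along any curve in $H$,
\begin{equation}\label{doppler}
|d\ln (k\cdot v)|\le|dv|\; .
\end{equation}

Let $z(\tau)$ be the worldline of the observer. For use in Section 8, in this section and the next we allow $\tau$ to be the reading of an arbitrary clock. Thus $V=dz/d\tau=e^{\psi}u$ with $u\in H$. We assume that $V$ is continuous and piecewise $C^1$, and put
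\begin{equation}\label{Theta}
\Theta=\int_{\tau_-}^{\tau_+}\bigl(|\dot u|+|\dot\psi|\bigr)d\tau\; .
\end{equation}
For proper time $\psi=0$, and this is the quantity in (\ref{main}).

Let $P$ be an event off the worldline for which both $\tau_\pm$ exist. The vectors $k_+=z(\tau_+)-P$ and $k_-=P-z(\tau_-)$ are future null, and
\begin{equation}\label{D}
D\equiv k_++k_-=\int_{\tau_-}^{\tau_+}V\,d\tau\; .
\end{equation}
Differentiating $k_\pm\cdot k_\pm=0$ with respect to $P$ gives \cite{pv}
\begin{equation}\label{grad}
\nabla T=\tfrac12(K_++K_-)\; ,\qquad
K_\pm=\nabla\tau_\pm=\frac{k_\pm}{k_\pm\cdot V(\tau_\pm)}\; .
\end{equation}
Since $D$ is timelike, $k_+$ and $k_-$ are not parallel, so $\nabla T$ is timelike. We choose the origin of $\tau$ so that $T(P)=0$, and define
\begin{equation}
m=\frac{\nabla T}{|\nabla T|}\; ,\qquad u_0=u(0)\; ,\qquad \delta=d(m,u_0)\; .
\end{equation}
We call $\delta$ the {\em tilt}. It is the hyperbolic angle between the radar surface at $P$ and the hyperplanes of the comoving inertial observer. The orientation of the observer's axes does not enter, so all results hold for arbitrarily rotating observers.

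As an example, consider motion along the $x$-axis with $\psi=0$ and rapidity $\theta(\tau)$, where $\theta(0)=0$. For $P$ on this axis, to the right of the observer, the $(t,x)$ components are $K_+=e^{-\theta(\rho)}(1,-1)$ and $K_-=e^{\theta(-\rho)}(1,1)$. Therefore, in agreement with \cite{ming},
\begin{equation}\label{line}
\delta=\tfrac12|\theta(\rho)+\theta(-\rho)|\; ,\qquad
\ln|\nabla T|=\tfrac12[\theta(-\rho)-\theta(\rho)]\; .
\end{equation}

\section{The tilt of the surfaces of simultaneity}

In this section we prove that {\em for every worldline, every clock, and every event accessible to radar,}
\begin{equation}\label{tilt}
\delta\le\Theta/2\; .
\end{equation}
We first reflect the earlier half of the motion. This gives two curves of velocities that start at a distance $2\delta$ from each other and satisfy two matching conditions. We then show that these conditions force their total length to be at least $2\delta$.

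Assume $\delta>0$. By (\ref{grad}) we have $m\cdot K_+=m\cdot K_-$, and so
\begin{equation}
K_\pm=\kappa\,(m\pm n)\; ,
\end{equation}
where $\kappa>0$ and $n$ is a unit vector orthogonal to $m$. Put $k=m+n$. Let $IZ=2(m\cdot Z)m-Z$ be the space inversion in the rest frame of $m$. It is a Lorentz transformation that preserves $H$ and exchanges $K_+$ with $K_-$. Define
\begin{equation}
X(s)=V(s)\; ,\qquad Y(s)=IV(-s)\; ,\qquad 0\le s\le\rho\; .
\end{equation}
Since $K_\pm\cdot V(\pm\rho)=1$, we have the first matching condition,
\begin{equation}\label{match1}
k\cdot X(\rho)=k\cdot Y(\rho)\; .
\end{equation}

Write $u_0=m\cosh\delta+\nu\sinh\delta$, with $\nu$ a unit vector orthogonal to $m$. Choose a unit vector $e$, orthogonal to $m$ and $n$, such that $\nu$ lies in the plane of $n$ and $e$ and $e\cdot\nu\ge0$. The numbers $p=k\cdot\nu$ and $q=e\cdot\nu$ then satisfy $p^2+q^2=1$. We have $Ie=-e$ and $e\cdot k_\pm=0$, so (\ref{D}) gives
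\begin{equation}
\int_0^\rho(e\cdot X-e\cdot Y)\,ds=\int_{-\rho}^{\rho}e\cdot V\,d\tau=0\; .
\end{equation}
The integrand on the left is continuous and must vanish at some $s_*\in[0,\rho]$. This is the second matching condition,
\begin{equation}\label{match2}
e\cdot X(s_*)=e\cdot Y(s_*)\; .
\end{equation}

For a future timelike vector $Z$, define $\zeta$ by $\sinh\zeta=e\cdot Z/|Z|$, and put
\begin{equation}\label{Phi}
\Phi(Z)=p\ln\frac{k\cdot Z}{|Z|\cosh\zeta}+G(\zeta)\; ,\qquad
G(\zeta)=\int_0^\zeta\sqrt{1-\frac{p^2}{\cosh^2\zeta'}}\;d\zeta'\; .
\end{equation}
This $C^1$ function depends only on the direction of $Z$. It is a separated solution of the Hamilton--Jacobi equation for geodesics of $H$, with Clairaut constant $p$, and we use it in the classical way to bound lengths from below. We need three of its properties.

(i) {\em On $H$ we have $|d\Phi|\le|dv|$.} Write $v=y\cosh\zeta-e\sinh\zeta$, where $y\in H$ is orthogonal to $e$. Then $|dv|^2=d\zeta^2+\cosh^2\zeta\,|dy|^2$ and $\Phi=p\ln(k\cdot y)+G(\zeta)$. By (\ref{doppler}) and the Cauchy--Schwarz inequality,
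\begin{equation}
|d\Phi|\le|p|\,|dy|+G'|d\zeta|
\le\left(\frac{p^2}{\cosh^2\zeta}+G'^2\right)^{1/2}|dv|=|dv|\; .
\end{equation}

(ii) {\em $\Phi(X(0))-\Phi(Y(0))=2\delta$.} The directions of $X(0)$ and $Y(0)$ are the points $r=\pm\delta$ of the geodesic $v(r)=m\cosh r+\nu\sinh r$. On this geodesic
\[
k\cdot v=\cosh r+p\sinh r\; ,\quad \sinh\zeta=q\sinh r\; ,\quad
\cosh^2\zeta=\cosh^2r-p^2\sinh^2r\; .
\]
The logarithm in (\ref{Phi}) therefore equals ${\rm artanh}(p\tanh r)$, whose derivative is $p/\cosh^2\zeta$. Also $d\zeta/dr=q\cosh r/\cosh\zeta=G'(\zeta)$. Hence $d\Phi/dr=p^2/\cosh^2\zeta+G'^2=1$.

(iii) {\em If $e\cdot Z=e\cdot Z'$, then}
\begin{equation}\label{jump}
|\Phi(Z)-\Phi(Z')|\le\left|\ln\frac{k\cdot Z}{k\cdot Z'}\right|
+\left|\ln\frac{|Z|}{|Z'|}\right|\; .
\end{equation}
To see this, regard $\Phi$ as a function of the three variables $\ln(k\cdot Z)$, $\ln|Z|$, and $e\cdot Z$. Its derivative with respect to the first is $p$, and $|p|\le1$. Since $\partial\zeta/\partial\ln|Z|=-\tanh\zeta$, its derivative with respect to the second is
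\[
-\frac{p}{\cosh^2\zeta}-G'\tanh\zeta\; .
\]
Up to sign, this is the Euclidean product of the unit vectors $(p/\cosh\zeta,\,G')$ and $(1/\cosh\zeta,\,\tanh\zeta)$, so its modulus is at most $1$. This proves (\ref{jump}).

Now start from (ii). Apply (i) to the directions of $X$ and $Y$ on $[0,s_*]$, and apply (iii) at $s_*$, as (\ref{match2}) permits. The result is
\begin{equation}\label{sum}
2\delta\le\int_{-s_*}^{s_*}|\dot u|\,d\tau+|\psi(s_*)-\psi(-s_*)|
+\left|\ln\frac{k\cdot X(s_*)}{k\cdot Y(s_*)}\right|\; .
\end{equation}
The first two terms together are at most the part of (\ref{Theta}) that comes from $|\tau|\le s_*$. By (\ref{match1}), the function $\ln[k\cdot X(s)/k\cdot Y(s)]$ vanishes at $s=\rho$. By (\ref{doppler}), its modulus at $s_*$ is then at most the part of (\ref{Theta}) that comes from $s_*\le|\tau|\le\rho$. Thus $2\delta\le\Theta$, which proves (\ref{tilt}).

From now on $\tau$ is proper time. If $|a|\le A$, then (\ref{tilt}) gives
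\begin{equation}\label{Arho}
\delta\le A\rho\; .
\end{equation}
Both bounds are attained. By (\ref{line}), equality holds in (\ref{tilt}) on the axis of any rectilinear motion whose rapidity is even in $\tau$ and increases with $|\tau|$. The choice $\theta=A|\tau|$ gives equality in (\ref{Arho}) for every $\rho$.

\section{Relativistic contraction}

Consider an element of a material line, surface, or volume at $P$, with four-velocity $U$ and proper size $dL_0$. Let $W$ be the timelike subspace spanned by $U$ and the edges of the element. For $v\in H$, let $\hat v\in H$ be the normalized orthogonal projection of $v$ on $W$. A vector of $W$ is orthogonal to $v$ exactly when it is orthogonal to $\hat v$. The ordinary Lorentz contraction within $W$ therefore gives the size of the element on a surface with normal $v$:
\begin{equation}
dL(v)=\frac{dL_0}{\cosh d(\hat v,U)}\; .
\end{equation}

The projection does not increase rapidities. Indeed, write $v_j=\hat v_j\cosh\alpha_j+n_j\sinh\alpha_j$, with $\alpha_j\ge0$ and unit vectors $n_j$ orthogonal to $W$. (If $W$ is the whole space, there is nothing to prove.) Then
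\begin{equation}\label{proj}
v_1\cdot v_2\ge(\hat v_1\cdot\hat v_2)\cosh\alpha_1\cosh\alpha_2-\sinh\alpha_1\sinh\alpha_2
\ge\hat v_1\cdot\hat v_2\; .
\end{equation}
Since the derivative of $\ln\cosh$ is bounded by $1$, the triangle inequality gives
\begin{equation}\label{size}
\left|\ln\frac{dL(v_1)}{dL(v_2)}\right|\le d(v_1,v_2)\; .
\end{equation}
For a rod whose plane $W$ contains $v_1$ and $v_2$, the ratio tends to $e^{\pm d(v_1,v_2)}$ as its speed tends to that of light in either direction. So the tilt is exactly the supremum, over all objects, of the logarithmic disagreement about lengths.

Putting $v_1=m$ and $v_2=u_0$ and using (\ref{tilt}), we obtain (\ref{main}). More precisely, {\em the length, area, or volume of any element of an arbitrarily moving body, measured with radar simultaneity by an arbitrarily moving observer, differs from the value found by the comoving inertial observer at most by the factor $e^{\Theta/2}$. If $|a|\le A$, it differs at most by the factor $e^{A\rho}$. Neither factor can be reduced, for any value of $\Theta$ or $A\rho$.}

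Here the two observers examine the element at the same event. This matters if the body accelerates or deforms. If the whole body moves with a constant velocity, then $dL_{\rm in}$ does not depend on time, and we can integrate over the body. For such a body, lying within radar range, the bound holds for finite lengths, areas, and volumes, with $\Theta$ replaced by its largest value on the body.

Let us now return to the ring of \cite{nik}, which rotates in a fixed gutter of radius $R$ with speed $\beta=\omega R$. In the frame of the gutter the observer is at the angle $\omega t$. An event $(t,\varphi)$ on the gutter, with $0<\varphi<2\pi$, has $T=0$ if its signal leaves at some time $-t_0$ and returns at $t_0$. With $\chi=\omega t_0/2$, this means
\begin{equation}
t_0\pm t=2R\,|\sin(\varphi/2\pm\chi)|\; .
\end{equation}
The solution, which is unique because $\nabla T$ is timelike, is
\begin{equation}\label{ring}
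\chi=\beta\sin\frac{\varphi}{2}\cos\chi\; ,\qquad t=2R\cos\frac{\varphi}{2}\sin\chi\; .
\end{equation}
Indeed, the first equation gives $0<\chi<\sin(\varphi/2)$, so both sines above are positive. The ring and the gutter fill the same world tube, so both have the circumference
\begin{equation}\label{circ}
L=\int_0^{2\pi}\sqrt{R^2-(dt/d\varphi)^2}\;d\varphi<2\pi R\; .
\end{equation}
The observer on the ring thus finds the gutter contracted at every speed, as argued in \cite{nik}.

The amount, however, is not exactly the inertial one. From (\ref{ring}),
\[
t/R=(\beta-\beta^3/3)\sin\varphi+(\beta^3/6)\sin2\varphi+O(\beta^5)\; ,
\]
whereas the comoving inertial observer uses $t/R=\beta\sin\varphi$. Inserting these in (\ref{circ}) gives
\begin{equation}\label{beta4}
\frac{L_{\rm in}}{2\pi R}=1-\frac{\beta^2}{4}-\frac{3\beta^4}{64}+O(\beta^6)\; ,\qquad
\frac{L-L_{\rm in}}{2\pi R}=\frac{\beta^4}{6}+O(\beta^6)\; .
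\end{equation}

\section{The rate of clocks}

A clock passing through $P$ with four-velocity $U$ and proper time $s$ has $dT/ds=|\nabla T|\,m\cdot U$. The comoving inertial observer finds $dt/ds=u_0\cdot U$. To compare the two we need a bound on $|\nabla T|$.

Put $w=D/|D|$ and $u_\pm=u(\pm\rho)$. Since $D\cdot D=2k_+\cdot k_-$, we have $k_\pm\cdot w=|D|/2$, and (\ref{grad}) becomes
\begin{equation}
|\nabla T|^2=\frac{k_+\cdot w}{k_+\cdot u_+}\;\frac{k_-\cdot w}{k_-\cdot u_-}\; .
\end{equation}
By (\ref{doppler}), the modulus of the logarithm of this expression is at most $d(w,u_+)+d(w,u_-)$. Distance functions on $H$ are convex, so the set of $v$ with $d(v,u_+)+d(v,u_-)\le\Theta$ is geodesically convex and generates a closed convex cone. This set contains $u(\tau)$ for all $|\tau|\le\rho$. By (\ref{D}), it then contains $w$. Therefore
\begin{equation}\label{lapse}
e^{-\Theta/2}\le|\nabla T|\le e^{\Theta/2}\; .
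\end{equation}
As in (\ref{size}), we have $|\ln(m\cdot U/u_0\cdot U)|\le\delta$. Combining this with (\ref{tilt}), we find that {\em for an arbitrarily moving clock,}
\begin{equation}\label{rate}
e^{-\Theta}\le\frac{dT/ds}{dt/ds}\le e^{\Theta}\; .
\end{equation}
Both results are sharp. In the example (\ref{line}), take $\theta=0$ for $\tau\le0$ and let $\theta$ change monotonically to $\pm\Theta$. Then equality holds in (\ref{lapse}), and the ratio in (\ref{rate}) tends to $e^{\mp\Theta}$ as the direction of $U$ tends to $(1,1)$.

\section{Velocity of light}

Let $P=(t,{\bf x})$ and $z(\pm\rho)=(t_\pm,{\bf x}_\pm)$ in the comoving inertial frame with origin $z(0)$. If the observer uses the inertial distance $\ell=|{\bf x}|$ and his own clock, he finds the round-trip velocity of light to be $\ell/\rho$.

From $t_+-t=|{\bf x}_+-{\bf x}|$ we get $|\ell+t-t_+|\le|{\bf x}_+|$. With $\vartheta(\tau)=d(u(\tau),u_0)$, we have $t_+=\int_0^\rho\cosh\vartheta\,d\tau$ and $|{\bf x}_+|\le\int_0^\rho\sinh\vartheta\,d\tau$. Hence $\ell+t$ lies between the two integrals $\int_0^\rho e^{\mp\vartheta}d\tau$. In the same way $\ell-t$ lies between the two integrals $\int_{-\rho}^0e^{\mp\vartheta}d\tau$. Adding, we obtain
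\begin{equation}\label{light}
\frac1{2\rho}\int_{-\rho}^{\rho}e^{-\vartheta}d\tau\le\frac{\ell}{\rho}
\le\frac1{2\rho}\int_{-\rho}^{\rho}e^{\vartheta}d\tau\; .
\end{equation}
In particular, {\em for every motion with $|a|\le A$ and in every direction,}
\begin{equation}
\frac{1-e^{-A\rho}}{A\rho}\le\frac{\ell}{\rho}\le\frac{e^{A\rho}-1}{A\rho}\; .
\end{equation}
The two extremes are the known values on the axis of a uniformly accelerated observer \cite{mm,blm}. This is the sharp finite-distance form of the statement in \cite{nik} that light has velocity $c$ near any observer.

\section{Other definitions of simultaneity}

One might hope that some other synchronization keeps an observer closer to his comoving inertial observers. By a {\em simultaneity} we now mean any family of pairwise disjoint spacelike $C^1$ surfaces $\Sigma_\tau$, given by $t=f_\tau({\bf x})$ for ${\bf x}\in\mathbb{R}^3$, such that $\Sigma_\tau$ contains $z(\tau)$. No covariance or measuring procedure is required. The tilt at a point of $\Sigma_\tau$ is the rapidity between its normal and $u(\tau)$.

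We claim the following. {\em If, for each $\tau$, the tilt on $\Sigma_\tau$ is everywhere at most $\epsilon(\tau)<\infty$, then there is a single $w\in H$ with $d(w,u(\tau))\le\epsilon(\tau)$ for all $\tau$.}

Let $B_\tau\subset H$ be the closed ball with center $u(\tau)$ and radius $\epsilon(\tau)$. It generates a closed convex cone $C_\tau$, whose dual is
\[
C_\tau^*=\{\xi:\ \xi\cdot v\ge0\mbox{ for all }v\in C_\tau\}\; .
\]
Let $F_\tau$ be the closed region $t\ge f_\tau({\bf x})$. The gradient of $t-f_\tau({\bf x})$ lies everywhere in $C_\tau$, so a translation by any $\xi\in C^*_\tau$ maps $F_\tau$ into itself. Since the surfaces are disjoint and $z$ is timelike, we also have $F_{\tau'}\subset F_\tau$ for $\tau<\tau'$.

Suppose that the balls have no common point. By compactness this is already true for finitely many of them, with $\tau_1<\dots<\tau_N$. The dual of the convex cone $C^*_{\tau_1}+\dots+C^*_{\tau_N}$ is then $\bigcap_j C_{\tau_j}=\{0\}$, so this cone is dense in the space of all vectors. Start from $z(\tau_N)$ and add arbitrary vectors $\xi_j\in C^*_{\tau_j}$ in the order $j=N,\dots,1$. The successive points lie in $F_{\tau_N},\dots,F_{\tau_1}$. Thus $F_{\tau_1}$ is dense in spacetime, which is false. This proves the claim.

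Conversely, the hyperplanes orthogonal to a fixed $w$ form a simultaneity with tilt $d(w,u(\tau))$. Recalling that (\ref{size}) is sharp, we conclude that {\em the smallest factor of disagreement that a simultaneity can guarantee for all objects throughout spacetime is exactly $e^{r_0}$, where $r_0$ is the radius of the smallest ball in $H$ that contains all velocities of the observer.} For the observer on the ring, $e^{r_0}=\sqrt{(1+\beta)/(1-\beta)}$.

Now take a rectilinear motion whose rapidity increases monotonically by a finite total amount $\Theta_0$. Then $r_0=\Theta_0/2$, while $\Theta\le\Theta_0$ at every event. Hence, {\em if a rule assigns a simultaneity to every observer and guarantees $\delta\le{\cal F}(\Theta)$ with a nondecreasing function ${\cal F}$, then ${\cal F}(\Theta)\ge\Theta/2$ for all $\Theta$.}

For these motions the radar surfaces are themselves a simultaneity in the present sense. The speed stays away from $1$, so $T$ is defined everywhere. It is $C^1$ also on the worldline, by (\ref{tilt}) and (\ref{lapse}), and it takes every value exactly once on each line of constant ${\bf x}$, by (\ref{rate}). So radar attains the optimum.

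The obstruction does not come from spatial infinity. Let the rapidity increase from $-\Theta_0/2$ to $\Theta_0/2$ with constant acceleration $A$. The initial and final events have the same position and are separated by the time $2\sinh(\Theta_0/2)/A$. Suppose that the surfaces through them have tilt at most $\epsilon<\Theta_0/2$. By (\ref{proj}), their slopes along the axis have opposite signs and moduli at least $\tanh(\Theta_0/2-\epsilon)$. They therefore meet within the distance $\sinh(\Theta_0/2)/[A\tanh(\Theta_0/2-\epsilon)]$, which is arbitrarily small for large $A$.

\section{Generalization to curved spacetime}

Consider first a conformally flat metric $g_{\mu\nu}=\Omega^2\eta_{\mu\nu}$, with the worldline and the signals inside the chart. Light rays and relative rapidities are the same as for $\eta_{\mu\nu}$. The proper time of $g_{\mu\nu}$ is a clock of the kind allowed in Section 2, with $\psi=-\ln\Omega$. The conformal transformation of the connection gives $|\dot u|=|a+\nabla^\perp\ln\Omega|$ in (\ref{Theta}). Here the right-hand side is calculated with $g_{\mu\nu}$, and $\nabla^\perp$ is the gradient projected orthogonally to the worldline. Thus, at any distance, (\ref{tilt}) gives
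\begin{equation}
\delta\le\frac12\int_{\tau_-}^{\tau_+}
\left(|a+\nabla^\perp\ln\Omega|+\left|\frac{d\ln\Omega}{d\tau}\right|\right)d\tau\; ,
\end{equation}
where the tilt is measured from the unit vector at $P$ with the same coordinate velocity as $u_0$. Equality holds for a comoving observer in an expanding, spatially flat Robertson--Walker universe, for whom (\ref{grad}) gives $\delta=\frac12\ln[\Omega(\tau_+)/\Omega(\tau_-)]$.

Now let the spacetime be smooth but otherwise arbitrary. Fix an event $O$ and a four-velocity $u_0$ at $O$. The comoving inertial observer is replaced by the geodesic $\Gamma$ with these initial data. Let $(t,{\bf x})$ be its Fermi coordinates. We use only signals within a convex normal neighborhood of $O$.

Consider any observer with $z(0)=O$ and $u(0)=u_0$, and an event $P$ with $T(P)=0$. At $P$ we have three unit normals: $m$ for the radar time of the observer, $m_0$ for the radar time $T_0$ of $\Gamma$, and $m_F$ for the Fermi time $t$. By (\ref{size}), their relative rapidities bound the corresponding ratios of lengths. Let ${\bf a}(\tau)$ be the components of the acceleration in a Fermi--Walker frame, and put
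\begin{equation}
\Theta=\int_{-\rho}^{\rho}|{\bf a}|\,d\tau\; ,\qquad
\Theta_{\rm odd}=\int_0^\rho|{\bf a}(\tau)-{\bf a}(-\tau)|\,d\tau\; .
\end{equation}
{\em For every $\Theta_0$ there are positive constants $\rho_0$ and $C$, independent of the motion of the observer, such that for $\rho\le\rho_0$ and $\Theta\le\Theta_0$,}
\begin{align}
d(m,m_0)&\le\left(\tfrac12+C\rho^2\right)\Theta\; ,\label{c1}\\
d(m,m_0)&\le\left(\tfrac12+C\Theta\right)\Theta_{\rm odd}+C\rho^2\Theta\; ,\label{c2}\\
d(m_0,m_F)&\le C\rho^3\; .\label{c3}
\end{align}
No pointwise bound on the acceleration or on its derivatives is assumed.

For the proof, measure coordinates and proper time in units of $\rho$. This changes neither rapidities nor $\Theta$ and $\Theta_{\rm odd}$. The metric becomes $\eta_{\mu\nu}+\rho^2h_{\mu\nu}$. On any fixed ball, $h$ and each of its derivatives are bounded uniformly as $\rho\to0$. Moreover, $h$ and its first derivatives vanish on $\Gamma$.

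Write the even and odd parts of ${\bf a}$ as nonnegative multiples of functions ${\bf b}_1$ and ${\bf b}_2$ with $\int_{-1}^1|{\bf b}_j|d\tau=1$, taking ${\bf b}_j=0$ if the corresponding part vanishes. We embed the problem in the family with metrics $\eta+\lambda h$ and accelerations $\mu_1{\bf b}_1+\mu_2{\bf b}_2$, where $0\le\lambda\le\rho^2$ and $0\le\mu_j\le\Theta_0$. The actual problem has $\lambda=\rho^2$, $\mu_1\le\Theta$, and $\mu_2=\Theta_{\rm odd}\le\Theta$. In the whole family the signal leaves at $\tau=-1$, in the same direction $n^i$ relative to the Fermi--Walker frame, and returns at $\tau=1$.

Call a function of $(\lambda,\mu_1,\mu_2)$ {\em regular} if, for small $\rho_0$, it is smooth and bounded together with its first and second derivatives, uniformly in $\rho$, ${\bf b}_j$, and $n^i$. We show that $m$ and $m_0$ are regular.

The worldline and its frame satisfy $\dot z=e_0$, $\nabla_\tau e_0=a^ie_i$, and $\nabla_\tau e_i=a^ie_0$. When Gronwall's inequality is applied to these equations and to their derivatives with respect to the parameters, the ${\bf b}_j$ enter only through $\int|{\bf b}_j|d\tau$. Hence $z(\pm1)$ and the frames at these events are regular.

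The event $P$ lies at some affine parameter $s$ on the ray that leaves $z(-1)$ with tangent $l=e_0+n^ie_i$. It is determined by $\sigma(P,z(1))=0$, where $\sigma$ is half the squared geodesic interval. There is at most one such event, since otherwise $z(1)$ would lie on the ray itself. At $\lambda=0$ the equation reads $D\cdot D-2s\,l\cdot D=0$. From (\ref{D}) and (\ref{doppler}),
\begin{equation}\label{lower}
D\cdot D\ge4\; ,\qquad l\cdot D\ge2e^{-2\Theta_0}\; ,\qquad
k_\pm\cdot u_\pm\ge\tfrac12e^{-2\Theta_0}k_\pm\cdot D\ge e^{-2\Theta_0}\; .
\end{equation}
By the second inequality and the implicit function theorem, $P$ is regular. The gradients of $\tau_\pm$ are $-\nabla_P\sigma/\partial_\tau\sigma$, with $\sigma=\sigma(P,z(\tau))$. By the third inequality their denominators stay away from zero, and by (\ref{lapse}) so does $|\nabla T|$. Hence $m$ is regular. Finally, (\ref{light}) shows that at $\lambda=0$ the distance of $P$ from $\Gamma$ is at least $e^{-2\Theta_0}$. The two roots of $\sigma(P,\Gamma(\tau))=0$ are therefore uniformly simple, so $T_0(P)$ and $m_0$ are regular as well.

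Take the vector of length $d(m,m_0)$ that is tangent to velocity space at $m_0$ and points toward $m$. Let ${\bf E}(\lambda,\mu_1,\mu_2)$ be its components in the frame obtained by orthonormalizing $m_0,\partial_1,\partial_2,\partial_3$. The inverse exponential map of $H$ is smooth, so ${\bf E}$ is regular. For $\mu_1=\mu_2=0$ the observer is $\Gamma$, so ${\bf E}(\lambda,0,0)=0$. The bound on mixed second derivatives then gives
\begin{equation}\label{mixed}
|{\bf E}(\lambda,\mu_1,\mu_2)-{\bf E}(0,\mu_1,\mu_2)|\le C'\lambda(\mu_1+\mu_2)\; .
\end{equation}
For the actual values of $\mu_j$, (\ref{tilt}) gives $|{\bf E}(0,\mu_1,\mu_2)|\le\Theta/2$. This proves (\ref{c1}). Applied to the extremal motions of Section 3, (\ref{mixed}) also shows that the constant $1/2$ cannot be reduced in any spacetime.

In flat spacetime, a worldline with even acceleration is symmetric under $t\to-t$. Its surface $T=0$ then lies in the hyperplane $t=0$, so ${\bf E}(0,\mu_1,0)=0$. Using the mixed derivative once more, and then (\ref{tilt}), we find
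\begin{equation}
|{\bf E}(0,\mu_1,\mu_2)|\le|{\bf E}(0,0,\mu_2)|+C'\mu_1\mu_2
\le\left(\tfrac12+C'\mu_1\right)\mu_2\; .
\end{equation}
Together with (\ref{mixed}), this proves (\ref{c2}).

For (\ref{c3}) we use the standard expansion of the Fermi metric \cite{manasse}. In our units it states that $h=h^{(2)}+O(\rho)$, where $h^{(2)}$ is independent of $t$, is quadratic in ${\bf x}$, and satisfies $h^{(2)}_{\mu j}x^j=0$. To first order, the change of $2\sigma$ is the average of $\rho^2h_{\mu\nu}\Delta x^\mu\Delta x^\nu$ along the straight segment joining the two events. Therefore
\begin{equation}
2\sigma\bigl((t,{\bf x}),\Gamma(\tau)\bigr)
=(\tau-t)^2\left[1+\tfrac13\rho^2h^{(2)}_{00}({\bf x})\right]-{\bf x}^2+O(\rho^3)\; .
\end{equation}
The remainder may be differentiated, because $\sigma$ is jointly smooth in $\rho$ and the two events. Without the remainder, the two roots in $\tau$ are symmetric about $t$, and near $P$ they are uniformly simple. Thus $T_0-t$ and its gradient are $O(\rho^3)$ at $P$, which proves (\ref{c3}).

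We can now give an operational answer to the question about (\ref{dl}) left open in \cite{nik}. For a fixed smooth worldline, $\Theta=O(\rho)$ and $\Theta_{\rm odd}=|\dot{\bf a}(0)|\rho^2+O(\rho^4)$. Hence
\begin{equation}\label{jerk}
d(m,m_F)\le\tfrac12|\dot{\bf a}(0)|\,\rho^2+O(\rho^3)\; .
\end{equation}
By (\ref{line}), the coefficient is attained when $\theta$ is proportional to $\tau^2$. (For a fixed worldline the leading term could also be extracted from expansions such as those in \cite{ppv}. These do not give the uniform bounds above.)

The same estimate holds with $m_F$ replaced by the normal in the accelerated observer's own Fermi frame. Indeed, $T_0(P)$ is regular and vanishes in the same two cases as ${\bf E}$, so $t(P)=O(\rho^3)$ in the original units. The two Fermi normals are smooth fields that coincide on $t=0$, so they differ by $O(\rho^3)$ at $P$. We conclude that {\em in every spacetime, formula (\ref{dl}) in the observer's Fermi frame gives the radar lengths of all objects, whatever their speed, with relative error at most $\frac12|\dot{\bf a}|\rho^2+O(\rho^3)$.} Neither a constant acceleration nor the curvature contributes at orders $\rho$ and $\rho^2$. The agreement is not exact in general, as (\ref{beta4}) already shows.

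\section{Conclusion}

We have determined how closely the lengths measured by a noninertial observer agree with those of the comoving inertial observer. In flat spacetime the answer is the factor $e^{\Theta/2}$, for all motions and all distances. Radar simultaneity guarantees this factor, and no consistent simultaneity can guarantee a smaller one. For the rotating ring, the observer on the rim does measure a contracted gutter, and its circumference departs from the inertial value only at fourth order in the speed.

The inequality for the tilt has an exact counterpart in conformally flat spacetimes, and the constant $1/2$ persists at small distances in every spacetime. In the general case we have not calculated the constant $C$ in (\ref{c1}). Its best value in terms of the curvature remains to be found.

\begin{thebibliography}{99}
\bibitem{nik} H. Nikoli\'c, Phys. Rev. A {\bf 61}, 032109 (2000).
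\bibitem{perlick} V. Perlick, {\it On the radar method in general-relativistic spacetimes}, arXiv:0708.0170.
\bibitem{mw} R. F. Marzke and J. A. Wheeler, in {\it Gravitation and Relativity}, edited by H.-Y. Chiu and W. F. Hoffmann (Benjamin, New York, 1964), p.~40.
\bibitem{pv} M. Pauri and M. Vallisneri, Found. Phys. Lett. {\bf 13}, 401 (2000), gr-qc/0006095.
\bibitem{dg} C. E. Dolby and S. F. Gull, Am. J. Phys. {\bf 69}, 1257 (2001).
\bibitem{mm} B. Mashhoon and U. Muench, Ann. Phys. (Leipzig) {\bf 11}, 532 (2002), gr-qc/0206082.
\bibitem{blm} D. Bini, L. Lusanna, and B. Mashhoon, Int. J. Mod. Phys. D {\bf 14}, 1413 (2005), gr-qc/0409052.
\bibitem{dkp} P. Dombrowski, J. Kuhlmann, and U. Proff, in {\it Global Riemannian Geometry}, edited by T. J. Willmore and N. J. Hitchin (Horwood, Chichester, 1984); as stated in Proposition 2 of \cite{perlick}.
\bibitem{ming} E. Minguzzi, Am. J. Phys. {\bf 73}, 1117 (2005), physics/0412024.
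\bibitem{al} D. Alba and L. Lusanna, {\it Generalized radar 4-coordinates and equal-time Cauchy surfaces for arbitrary accelerated observers}, gr-qc/0501090.
\bibitem{marzlin} K.-P. Marzlin, {\it What is the reference frame of an accelerated observer?}, gr-qc/9409061.
\bibitem{ppv} E. Poisson, A. Pound, and I. Vega, Living Rev. Relativity {\bf 14}, 7 (2011), arXiv:1102.0529.
\bibitem{manasse} F. K. Manasse and C. W. Misner, J. Math. Phys. {\bf 4}, 735 (1963).
\end{thebibliography}

\end{document}
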